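\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\title{Ulrich ranks of Veronese threefolds and interpolation on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\def\CC{{\mathbb{C}}} \def\KK{{\mathbb{K}}} \def\NN{{\mathbb{N}}} \def\PP{{\mathbb{P}}}
\def\cF{{\mathcal{F}}} \def\cO{{\mathcal{O}}} \def\cU{{\mathcal{U}}}
\def\SL{\mathrm{SL}} \def\GL{\mathrm{GL}} \def\Ur{{\mathrm{Ur}}}
\def\tr{{\mathsf{t}}}

\begin{document}

\begin{abstract}
We give an elementary proof, valid in any characteristic, of the theorem of Faenzi and Pretti on the ranks of Ulrich bundles on Veronese threefolds. The bundles of rank two and three both come from interpolation on lines and the Jacobian criterion.
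\end{abstract}

\maketitle

\section{Introduction}

Let $X_d$ be the image of $\PP^3$ under the $d$-th Veronese embedding, over an algebraically closed field $\KK$. We regard sheaves on $X_d$ as sheaves on $\PP^3$, and twists always refer to $\cO_{\PP^3}(1)$. Thus a coherent sheaf $\cU \ne 0$ is Ulrich on $X_d$ when
\[
H^*(\cU(-d))=H^*(\cU(-2d))=H^*(\cU(-3d))=0.
\]
We write $\Ur(X_d)$ for the set of ranks of such sheaves, and $\NN^*$ for the set of positive integers.

Eisenbud and Schreyer showed that Veronese varieties carry Ulrich bundles \cite{ES03}, and one of their constructions gives rank $6$ on every $X_d$ \cite{ES09}. Costa and Mir\'o-Roig conjectured in \cite{CMR21} that a rank $r \ge 2$ occurs exactly when $6$ divides $r(d^2-1)$, and they settled the case $r=2$. Faenzi and Pretti supplied the bundles of rank $3$, obtaining for $\KK=\CC$ the following classification \cite[Theorem 1]{FP24}. The purpose of this note is to give a simpler proof of it.

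\begin{theorem}\label{main-1}
Let $d \ge 2$, and let $\bar d \in \{0,\ldots,5\}$ be its residue modulo $6$. Then:
\begin{enumerate}[label=\roman*)]
\item $\Ur(X_d)=6\NN^*$ for $\bar d=0$;
\item $\Ur(X_d)=\NN^*\setminus\{1\}$ for $\bar d\in\{1,5\}$;
\item $\Ur(X_d)=2\NN^*$ for $\bar d\in\{2,4\}$;
\item $\Ur(X_d)=3\NN^*$ for $\bar d=3$.
\end{enumerate}
\end{theorem}

All the difficulty lies in existence in ranks $2$ and $3$, for which the known argument draws on the theory of instantons. In rank $2$ it quotes the theorem of Hartshorne and Hirschowitz that a general instanton bundle has natural cohomology \cite{HH82a}. In rank $3$ it starts from the resolution of the $\SL_2$-equivariant instantons of \cite{Fae07} and deforms their symmetric squares. This step invokes Le Potier's divisor \cite{LP83}, the smoothness of the moduli space of instantons \cite{JV14}, and its irreducibility \cite{Tik12,Tik13}. We use none of these results, and we obtain both ranks from one construction.

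\begin{theorem}\label{main-2}
Let $r\in\{2,3\}$ and $d\ge 2$ be such that $k=r(d^2-1)/6$ is an integer. Then there is a monad
\begin{equation}\label{monad}
\cO_{\PP^3}(-1)^{k}\xrightarrow{\ \alpha\ }\cO_{\PP^3}^{2k+r}\xrightarrow{\ \beta\ }\cO_{\PP^3}(1)^{k}
\end{equation}
whose cohomology $\cF$ is a vector bundle of rank $r$, with $\cF(2d-2)$ Ulrich on $X_d$.
\end{theorem}

Here is the idea. The twists $\cF(d-2)$, $\cF(-2)$ and $\cF(-d-2)$ must have no cohomology. For the second this follows from the shape of \eqref{monad}, and Serre duality converts the third into $\cF^\vee(d-2)$. We first achieve the vanishing in degree $d-2$ for a sheaf which is not locally free, namely the kernel of a surjection
\begin{equation}\label{transform}
\cO_{\PP^3}^r\longrightarrow \cO_{L_1}(1)\oplus\cdots\oplus\cO_{L_k}(1),
\end{equation}
where the $L_i$ are disjoint lines. This is an interpolation problem, solved by induction on $d$. We then deform the complex defining this kernel along a curve. After rescaling the last $r$ summands of the middle term, the same family has a second limit, whose \emph{dual} again comes from a surjection \eqref{transform}. Semicontinuity at the two limits gives the vanishing for both $\cF$ and $\cF^\vee$, so no self-duality or moduli space is needed.

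The plan of proving a maximal rank statement by specialization and then deforming a singular sheaf goes back to Hartshorne and Hirschowitz \cite{HH82a}. Our induction is an easy instance of the Horace method \cite{HH82b,Hir85}. It is short because it only visits degrees where $k$ is an integer, so that no embedded points or leftover conditions arise. Kernels of maps like \eqref{transform} are the elementary transforms of Maruyama and Trautmann \cite{MT92}; their deformations to bundles are studied in rank $2$ by Jardim, Markushevich and Tikhomirov \cite{JMT18}. What we add to these ideas is the choice of the inductive steps and the use of the two limits.

\begin{remark}
We only construct the bundles that Theorem \ref{main-1} requires. We do not recover the theorem of \cite{HH82a} for arbitrary charge, nor the further results on symmetric squares and orthogonal instantons in \cite[Theorem 2]{FP24}.
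\end{remark}

\section{Proof of the results}

The first subsection recalls the standard numerical restrictions and the bundle of rank $6$. The second solves the interpolation problem, the third turns a solution into an Ulrich bundle, and the last one deduces the two theorems. Throughout, $S_t=H^0(\cO_{\PP^3}(t))$, and elements of $S_t^r$ are column vectors.

\subsection{Reminder on numerical restrictions and rank six}

An Ulrich sheaf on $X_d$ has trivial direct image under a finite linear projection to $\PP^3$, see \cite[Proposition 2.1]{ES03}. It is therefore Cohen--Macaulay of dimension $3$, hence locally free. The next lemma is well known, and its last part is the construction of \cite[Theorem 6.1]{ES09}.

\begin{lemma}\label{numerical}
Let $d\ge 2$. Every $r\in\Ur(X_d)$ satisfies $r\ge2$ and $6\mid r(d^2-1)$. Moreover, $6\in\Ur(X_d)$.
\end{lemma}

\begin{proof}
If $\cU$ is Ulrich of rank $r$, we know the roots and the leading coefficient of its Hilbert polynomial, so
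\[
\chi(\cU(t))=\frac r6(t+d)(t+2d)(t+3d).
\]
The value at $t=1-2d$ is $-r(d^2-1)/6$, which must be an integer. The roots of the Hilbert polynomial of a line bundle on $\PP^3$ are consecutive integers, so $r\neq 1$.

Multiplication of three binary linear forms is a finite flat map $\pi:(\PP^1)^3\to\PP^3$ of degree $6$, with $\pi^*\cO_{\PP^3}(1)=\cO(1,1,1)$. For $j=1,2,3$, twisting $\cO(d-1,2d-1,3d-1)$ by $\pi^*\cO_{\PP^3}(-jd)$ makes the $j$-th degree equal to $-1$. By the K\"unneth formula, the rank $6$ bundle $\pi_*\cO(d-1,2d-1,3d-1)$ is Ulrich.
\end{proof}

\subsection{Interpolation on marked lines}

Fix $r\ge2$. A \emph{marking} of a line $L\subset\PP^3$ is a row $b$ of $r$ linear forms on $L$ which span $H^0(\cO_L(1))$, that is, a surjection $\cO_L^r\to\cO_L(1)$. Marked lines form an irreducible variety $M$, open in a vector bundle over the Grassmannian. For $d\ge1$, a tuple $\Lambda=(L_i,b_i)_{1\le i\le n}\in M^n$ defines a linear map
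\[
\rho_d(\Lambda):S_{d-2}^r\longrightarrow\bigoplus_{i=1}^n H^0(\cO_{L_i}(d-1)),\qquad f\longmapsto (b_i\, f|_{L_i})_{i}.
\]
The lines are allowed to meet. These maps form a morphism of vector bundles on $M^n$, so bijectivity is an open condition on $\Lambda$. The target has dimension $dn$, and the source has dimension
\[
r\binom{d+1}{3}=d\,k_d,\qquad\text{where}\quad k_d=\frac{r(d^2-1)}{6}.
\]

We will pass from $d-e$ to $d$ by adding $s=k_d-k_{d-e}$ lines lying on a surface of degree $e$. Three cases are needed:
\[
\begin{array}{cllll}
\text{(a)}\quad & r=3,\quad & d\ge 3\text{ odd}, & e=2,\quad & s=2d-2;\\
\text{(b)}\quad & r=2, & d=3m+1,\ m\ge1,\quad & e=2, & s=4m;\\
\text{(c)}\quad & r=2, & d=3m+2,\ m\ge0, & e=1, & s=2m+1.
\end{array}
\]

\begin{lemma}\label{surface}
In each of these cases, a smooth surface $\Sigma\subset\PP^3$ of degree $e$ contains a tuple $\Lambda_0$ of $s$ marked lines such that $\rho_d(\Lambda_0)$ is surjective.
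\end{lemma}

\begin{proof}
Recall that $S_t\to H^0(\cO_V(t))$ is surjective for all $t$ when $V\subset \PP^3$ is a surface or a complete intersection curve.

In case (a), write $\Sigma=\PP^1\times\PP^1$, with coordinates $u,v$ on the second factor. The rows $(u,v,0)$ and $(0,u,v)$ define the surjection in the exact sequence
\[
0\to\cO_\Sigma(d-2,d-4)\to\cO_\Sigma(d-2,d-2)^3\to\cO_\Sigma(d-2,d-1)^2\to0.
\]
It is surjective on global sections, since the kernel has no $H^1$ for $d\ge3$. By Lagrange interpolation, a section of $\cO_\Sigma(d-2,d-1)$ can be prescribed arbitrarily on $d-1$ distinct lines $\{p\}\times\PP^1$. So it suffices to mark $d-1$ such lines by $(u,v,0)$, and $d-1$ others by $(0,u,v)$.

In case (b), take $2m$ distinct lines from each ruling of the quadric $\Sigma$. In case (c), take $2m+1$ general lines of the plane $\Sigma$. Either way, their union $C=\bigcup L_i$ is a nodal complete intersection, and each $L_i$ contains exactly $2m$ nodes. Choose general markings, so that $b_i(p)$ and $b_j(p)$ are linearly independent at each node $p=L_i\cap L_j$. They give an exact sequence
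\[
0\to\bigoplus_i\cO_{L_i}(-2m-1)\to\cO_C^2\xrightarrow{(b_i)}\bigoplus_i\cO_{L_i}(1)\to0.
\]
Indeed, the map $(b_i)$ is surjective on every fibre, and bijective on the fibres at the nodes. Hence it is surjective, and its kernel consists of the sections of the line bundles $\ker(b_i)\simeq\cO_{L_i}(-1)$ which vanish at the nodes. In both cases $d\ge 2m+2$, so $H^1(\cO_{L_i}(d-2m-3))=0$. Twisting the sequence by $d-2$ and taking global sections proves the claim.
\end{proof}

\begin{lemma}\label{interpolation}
Let $r\in\{2,3\}$ and $d\ge1$ be such that $k_d$ is an integer. Then $\rho_d(\Lambda)$ is bijective for general $\Lambda\in M^{k_d}$.
\end{lemma}

\begin{proof}
It is enough to find one $\Lambda$ with $\rho_d(\Lambda)$ injective. We use induction on $d$; for $d=1$ both spaces are zero. The hypothesis means that $d$ is odd if $r=3$, and that $3\nmid d$ if $r=2$. So for $d\ge2$ we are in one of the cases (a), (b), (c), and the induction hypothesis applies to $d-e$. Put $n=k_{d-e}$, and take $\Sigma$ and $\Lambda_0$ from Lemma \ref{surface}. The surjection $\rho_d(\Lambda_0)$ factors through $H^0(\cO_\Sigma(d-2))^r$. The kernel $W\subset H^0(\cO_\Sigma(d-2))^r$ of the induced map has dimension
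\[
\dim W=d\,k_d-(d-e)\,n-d\,s=en.
\]

We claim that, for general $\Lambda_1=(L_i,b_i)_i\in M^n$, no $L_i$ lies on $\Sigma$ and the map
\begin{equation}\label{trace}
W\longrightarrow\bigoplus_{i=1}^n H^0(\cO_{L_i\cap\Sigma}(d-1)),\qquad f\longmapsto (b_i\, f|_{L_i\cap\Sigma})_i
\end{equation}
is injective. This is an open condition, so one example suffices. A pair $(p,c)$, made of a point $p\in\Sigma$ and a non-zero row $c\in\KK^r$, imposes the linear condition $c\,f(p)=0$ on $f \in W$. Every $f\neq 0$ violates some condition of this kind. Therefore some $en$ pairs cut $W$ down to zero, and so do $en$ general pairs. Divide these general pairs into $n$ groups of $e$. If $e=2$, a group $(p,c),(p',c')$ determines a line $L=\overline{pp'}\not\subset\Sigma$, and $c,c'$ are independent. We mark $L$ by $uc+vc'$, where $u,v$ are coordinates on $L$ vanishing at $p',p$ respectively. If $e=1$, we do the same after choosing any $p'\notin\Sigma$ and any $c'$ independent of $c$. For these $n$ marked lines, an element of the kernel of \eqref{trace} satisfies all $en$ conditions, which proves the claim.

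Since $M^n$ is irreducible, we may also assume that $\rho_{d-e}(\Lambda_1)$ is bijective. Let $\Lambda=(\Lambda_0,\Lambda_1)$, and let $f$ be in the kernel of $\rho_d(\Lambda)$. Then $f|_\Sigma$ lies in $W$ and is killed by \eqref{trace}, so it vanishes. Thus $f=\sigma f'$, where $\sigma$ is an equation of $\Sigma$ and $f'\in S_{d-e-2}^r$. As $\sigma$ is not identically zero on any line of $\Lambda_1$, we get $\rho_{d-e}(\Lambda_1)(f')=0$. Hence $f=0$.
\end{proof}

\subsection{A family of monads with two limits}

The second half of the argument works in any rank $r \ge 2$.

\begin{lemma}\label{deformation}
Let $r,d\ge2$ be such that $k=k_d$ is an integer, and assume that $\rho_d(\Lambda)$ is bijective for general $\Lambda\in M^k$. Then some monad \eqref{monad} has as cohomology a vector bundle $\cF$ of rank $r$, with $\cF(2d-2)$ Ulrich on $X_d$.
\end{lemma}

\begin{proof}
Let $Z$ be the affine scheme of all complexes \eqref{monad}, that is, of pairs $(\alpha,\beta)$ of matrices of linear forms with $\beta\alpha=0$. The dual of $(\alpha,\beta)$ is $(\beta^\tr,\alpha^\tr)$. Call $(\alpha,\beta) \in Z$ \emph{good} if
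\begin{equation}\label{sections}
0\to S_{d-3}^k\xrightarrow{\ \alpha\ } S_{d-2}^{2k+r}\xrightarrow{\ \beta\ } S_{d-1}^k\to0
\end{equation}
is exact. This condition is open, and invariant under isomorphism of complexes.

\smallskip
\emph{Step 1: it suffices to find a good complex with good dual.}
For such a complex, $\beta$ and $\alpha^\tr$ are surjective maps of sheaves, because $\cO_{\PP^3}(d-1)$ is globally generated. So $\cF=\ker\beta/\im\alpha$ is a vector bundle of rank $r$, and $\cF^\vee$ is the cohomology of the dual complex. After twisting by $t\ge-2$, the terms of \eqref{monad} have no higher cohomology, so their complex of global sections computes $H^*(\cF(t))$. This complex is zero for $t=-2$ and exact for $t=d-2$. Hence $H^*(\cF(-2))=H^*(\cF(d-2))=0$. Likewise $H^*(\cF^\vee(d-2))=0$, which gives $H^*(\cF(-d-2))=0$ by Serre duality. Therefore $\cF(2d-2)$ is Ulrich.

\smallskip
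\emph{Step 2: two special complexes.}
Fix pairwise disjoint lines $L_1,\dots,L_k$ admitting markings for which $\rho_d$ is bijective. Choose coordinates $u_i,v_i$ on $L_i$, and for $g_i\in\GL_r$ put
\[
b_i=(u_i,v_i,0,\dots,0)\,g_i,\qquad a_i=(v_i,-u_i,0,\dots,0)\,(g_i^{-1})^\tr,\qquad\text{so that}\quad b_i\,a_i^\tr=0.
\]
As $g_i$ varies, each of $b_i$ and $a_i$ runs through all markings of $L_i$. We take $(g_i)$ general in the irreducible variety $(\GL_r)^k$. Then $\rho_d$ is bijective both for $(L_i,b_i)_i$ and for $(L_i,a_i)_i$.

Let $B$ and $A^\tr$ be $k\times r$ matrices of linear forms on $\PP^3$ whose $i$-th rows restrict on $L_i$ to $b_i$ and $a_i$ respectively. Write $L_i=\{x_i=y_i=0\}$, and set $X=\diag(x_i)$ and $Y=\diag(y_i)$. Consider the following points of $Z$:
\[
z_0=\left(\begin{pmatrix}-Y\\X\\0\end{pmatrix},\ \begin{pmatrix}X&Y&B\end{pmatrix}\right),
\qquad
z_1=\left(\begin{pmatrix}-Y\\X\\A\end{pmatrix},\ \begin{pmatrix}X&Y&0\end{pmatrix}\right).
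\]
For $z_0$, omitting the last $r$ summands of the middle term of \eqref{sections} leaves a subcomplex, which is the sum of the Koszul complexes of the pairs $(x_i,y_i)$ in degree $d-1$. Its only cohomology is the cokernel $\bigoplus_i H^0(\cO_{L_i}(d-1))$ at the right end. The quotient complex is $S_{d-2}^r$, and the connecting map is $\rho_d$ for the markings $b_i$. So $z_0$ is good. The same argument with the markings $a_i$ shows that the dual of $z_1$ is good.

\smallskip
\emph{Step 3: a tangent vector at the smooth point $z_0$.}
The map $(\alpha,\beta)\mapsto\beta\alpha$ takes values in the space of $k\times k$ matrices of quadrics. Its differential at $z_0$ is
\begin{equation}\label{differential}
\left(\begin{pmatrix}P\\Q\\A'\end{pmatrix},\ \begin{pmatrix}P'&Q'&B'\end{pmatrix}\right)\longmapsto (XP+YQ-P'Y+Q'X)+BA'.
\end{equation}
The $(i,j)$ entry of the term in parentheses is $x_iP_{ij}+y_iQ_{ij}-y_jP'_{ij}+x_jQ'_{ij}$. For $i\ne j$ the forms $x_i,y_i,x_j,y_j$ span $S_1$, since $L_i\cap L_j=\emptyset$. Hence this term ranges exactly over the space $N$ of matrices of quadrics whose $(i,i)$ entry vanishes on $L_i$ for every $i$.

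The quotient by $N$ is $\bigoplus_i H^0(\cO_{L_i}(2))$. The $i$-th component of $BA'$ in this quotient is $b_i$ times the $i$-th column of $A'$. It takes all values, since the entries of $b_i$ span $H^0(\cO_{L_i}(1))$. Thus \eqref{differential} is surjective, and $Z$ is smooth at $z_0$ by the Jacobian criterion. Furthermore $BA\in N$, because $b_ia_i^\tr=0$. So $Z$ has a tangent vector $w$ at $z_0$ whose component $A'$ equals $A$.

\smallskip
\emph{Step 4: rescaling.}
Since $Z$ is smooth at $z_0$, there is a smooth locally closed curve $T\subset Z$ through $z_0$, tangent to $w$. Let $\epsilon$ be a local parameter of $T$ at $z_0$ whose derivative along $w$ is $1$. Shrink $T$ so that $\epsilon$ is regular on $T$ and vanishes only at $z_0$. The last $r$ rows of $\alpha$ vanish at $z_0$, so they are divisible by $\epsilon$ on $T$. We can therefore write the points $z \in T$, and define a morphism $\theta:T\to Z$, as follows:
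\[
z=\left(\begin{pmatrix}\alpha_1\\ \epsilon\,\alpha_2\end{pmatrix},\ \begin{pmatrix}\beta_1&\beta_2\end{pmatrix}\right),
\qquad
\theta(z)=\left(\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix},\ \begin{pmatrix}\beta_1&\epsilon\,\beta_2\end{pmatrix}\right).
\]
Here the blocks correspond to $\cO_{\PP^3}^{2k}\oplus\cO_{\PP^3}^r$ and depend regularly on $z$. The choice of $w$ gives $\alpha_2(z_0)=A$, so $\theta(z_0)=z_1$.

By Step 2 and openness, for all $z$ in a neighbourhood of $z_0$ in $T$, both $z$ and the dual of $\theta(z)$ are good. For $z\ne z_0$, the complexes $z$ and $\theta(z)$ are isomorphic, through multiplication by $\epsilon(z)$ on $\cO_{\PP^3}^r$. Any $z\neq z_0$ in this neighbourhood is thus good with good dual, and Step 1 applies.
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorem \ref{main-2}]
Lemma \ref{interpolation} provides the hypothesis of Lemma \ref{deformation}, which gives the monad.
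\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
In the four cases, $6\mid r(d^2-1)$ means that $r$ is a multiple of $6$, $1$, $2$, $3$ respectively. Since also $r\ge2$, Lemma \ref{numerical} shows that $\Ur(X_d)$ is contained in the stated set. Conversely, direct sums of Ulrich bundles are Ulrich, so we only need additive generators of that set.
\begin{enumerate}[label=\roman*)]
\item For $\bar d=0$, Lemma \ref{numerical} gives rank $6$.
\item For $\bar d\in\{1,5\}$, Theorem \ref{main-2} gives ranks $2$ and $3$, which generate $\NN^*\setminus\{1\}$.
\item For $\bar d\in\{2,4\}$, Theorem \ref{main-2} gives rank $2$.
\item For $\bar d=3$, Theorem \ref{main-2} gives rank $3$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
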